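\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\g{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\db{\bar\partial}
\newcommand\SU{\mathrm{SU}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\sgn{sgn}

\begin{document}
\title[Hypercomplex structures with one invariant complex structure]{Hypercomplex structures containing one invariant complex structure}
\author{Claude}
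\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a hypercomplex structure on a compact semisimple Lie group, or on a product of such a group and complex Stiefel manifolds, is given by Joyce's construction as soon as one of its complex structures is invariant. Nothing is assumed about the other complex structures, and no metric is required.
\end{abstract}
\maketitle

\section{Introduction}
Two anticommuting integrable complex structures $I,J$ on a manifold $M$ generate, together with $K=IJ$, a two-sphere of complex structures, called a hypercomplex structure. The basic compact examples outside hyperk\"ahler geometry live on Lie groups and their coset spaces. They were found by Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and by Joyce \cite{Joyce}.

Bedulli, Gori and Podest\`a \cite{BGP} asked whether these are the only ones. They showed that a hypercomplex structure invariant under a transitive compact group $G$ comes from Joyce's construction if it has a naturally reductive hyper-Hermitian metric, and that a semisimple $G$ then has only factors of type $A$. Dimitrov and Tsanov \cite{DT1,DT2} classified the invariant structures without any metric; see also \cite{Pham} for $\SU(2)^{4n}$. In all these works both $I$ and $J$ are invariant, so that integrability is an algebraic condition. The same manifolds also carry inhomogeneous hypercomplex structures \cite{BGM,PP}.

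Here only $I$ is invariant, and $J$ is an unknown solution of a nonlinear differential system. This is a case of Verbitsky's question \cite{V1} of describing all hypercomplex structures on a given compact complex manifold. Our main result gives a complete answer for the following spaces.

\begin{theorem}\label{Main}
Let $M=G/L$ be a product in which every factor is a compact simply connected simple Lie group or a Stiefel manifold $\SU(N)/\SU(N-k)$, $1\le k\le N-2$. Let $I$ be a $G$-invariant complex structure on $M$, and let $J$ be any integrable complex structure anticommuting with $I$. Then
\begin{enumerate}
\item every factor is $\SU(N)/\SU(N-2r)$ with $N>2r$, the group $\SU(2r+1)$ being the case $N=2r+1$, and $I$ belongs to an invariant hypercomplex structure $(I,J^0)$ given by Joyce's construction;
\item a biholomorphism of $(M,I)$ carries $J$ to $J^0$. In particular $(M,I,J)$ is homogeneous, and $J$ is unique up to biholomorphisms of $(M,I)$.
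\end{enumerate}
\end{theorem}

The manifolds in (1) are the simply connected spaces in the classification \cite{DT2}. Passing to the universal cover, we see that a compact semisimple Lie group has a hypercomplex structure containing a left-invariant complex structure if and only if it is locally a product of groups $\SU(2r+1)$. Thus no left-invariant complex structure on $\SU(2)^4$, $\mathrm{Sp}(4)$ or $E_8$ is part of a hypercomplex structure, and the same holds for the Calabi--Eckmann structures on products of spheres of odd dimension at least three. It also follows that the inhomogeneous hypercomplex structures on the spaces of Theorem \ref{Main} contain no invariant complex structure.

The proof starts on the twistor space. A minimum principle shows that divisors in its fibres move in compact families, and this produces many abelian instantons on $M$. A positivity argument makes their curvatures descend to a flag manifold, where their signatures determine the root system. Their kernels then allow us to recover $J$ one layer of Joyce's decomposition at a time.

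We do not treat the remaining compact homogeneous complex manifolds. Our last result shows that part (2) does not extend to all of them.

\begin{proposition}\label{ex}
There is an inhomogeneous hypercomplex structure $(I,J)$ on $S^1\times S^7\times T^4$ such that $I$ is invariant under a transitive compact group.
\end{proposition}

{\sc Notation}. Gothic letters denote Lie algebras. We put $d^c=i(\db-\partial)$ and $\dim_\R M=4n$. Ranks of bundles and of $(1,1)$-forms are complex ranks.

\section{Preliminaries}
\subsection{Invariant complex structures}
Let $M$ and $I$ be as in Theorem \ref{Main}. The manifold $M$ is $2$-connected. By Wang's theory (\cite{Wang}, \cite[\S2.1]{BGP}) there is a holomorphic principal bundle
\[\pi:M\longrightarrow F=G/C\]
over a flag manifold. Here $C$ has semisimple part $L$, the structure group $T=C/L$ is a complex torus, and $G^\C\times T$ acts holomorphically on $M$. Put $m=\dim_\C T$. We regard the elements of $\ft$ as vector fields on $M$.

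The flag manifold is described by $2m$ marked nodes in the Dynkin diagram of $G$. In a group factor all nodes are marked; in a Stiefel factor the unmarked ones form a string of length $N-k-1$. The marked fundamental weights $\varpi_i$ form a basis of the character lattice $P\subset\ft^*$ of $T$, and $P=H^2(F,\Z)$.

For $x\in\ft^*$ let $\eta_x$ be the $x$-component of the invariant connection form. Then $\omega_x=d\eta_x$ is an invariant $(1,1)$-form on $F$. We order the roots so that its eigenvalues have the signs of the numbers $\langle x,\alpha^\vee\rangle$, where $\alpha$ runs over the set $R_F^+$ of positive roots that are not roots of $L$.

Let $\cL_x$ be the trivial line bundle on $M$ with the operator $\db-i\eta_x^{0,1}$. The map $x\mapsto[-i\eta_x^{0,1}]$ is a real isomorphism $\ft^*\to H^1(M,\cO)$, by which we regard $\ft^*$ as a complex vector space. If $x\notin P$, then $\cL_x$ is nontrivial and flat on the fibres of $\pi$, so it has no sections. If $x\in P$, it is the pull-back of the line bundle on $F$ with first Chern class $x$. By the Borel--Weil--Bott and Leray--Hirsch theorems, $\cL_x$ has sections exactly when $x=\chi$ is a dominant element of $P$, and then
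\begin{gather}
H^*(M,\cL_\chi)=H^0(M,\cL_\chi)\otimes\Lambda^*H^1(M,\cO),\label{coh}\\
h^0(M,\cL_\chi)=\prod_{\alpha\in R_F^+}\Big(1+\frac{\langle\chi,\alpha^\vee\rangle}{\operatorname{ht}\alpha^\vee}\Big).\label{weyl}
\end{gather}
Also $H^*(M,\cO)=\Lambda^*H^1(M,\cO)$, and \eqref{coh} is an isomorphism of modules over this algebra.

A section $Y$ of a $T$-equivariant bundle on $M$ has \emph{weight} $\chi\in P$ if $\mathsf L_vY=-i\chi(v)Y$ for all $v\in\ft$, where $\mathsf L$ is the Lie derivative. Holomorphic vector fields, and holomorphic sections of bundles pulled back from $F$, have weight zero, because they are killed by $\mathsf L_{\bar\xi}$ for $\xi\in\ft^{1,0}$. A $T$-equivariant complex line bundle descends to $F$ and so has a class $c_1\in P$. It has a nowhere vanishing section of weight $c_1$. Since $M$ is simply connected, every nowhere vanishing section has the same winding numbers along $T$ as this one.

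\subsection{Hypercomplex structures and instantons}
Let $J$ be as in Theorem \ref{Main} and let $\nabla$ be the Obata connection, the torsion-free connection preserving $I$ and $J$ \cite{Obata}. Its $(0,1)$-part on $T^{1,0}M$ is $\db$. If we view $J$ as a map $T^{0,1}M\to T^{1,0}M$, that is, as a vector valued $(0,1)$-form, then
\[\db J=0,\qquad J\bar J=-1.\]
A subspace of $T^{1,0}M$ is \emph{quaternionic} if it is stable under $w\mapsto J\bar w$; its dimension is then even.

Expand $J=\sum J_\chi$ by weights. For $\xi\in\ft^{1,0}$, Cartan's formula gives $-i\chi(\bar\xi)J_\chi=\db(J_\chi\bar\xi)$. For each $\chi\ne0$ choose a unit vector $\xi$ maximizing $|\chi(\bar\xi)|$. Summing, we obtain
\begin{equation}\label{fourier}
J=J_0+\db X,
\end{equation}
where $X$ is a smooth $(1,0)$-field with zero $T$-average. It lies in every $T$-invariant subbundle that contains the fields $J\bar\xi$.

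The twistor space $p:Z\to\PP^1$ has fibres $M_\lambda=(M,I_\lambda)$, with $M_0=(M,I)$ and $M_\infty=(M,-I)$. For $\lambda\in\C$ we have $T^{0,1}M_\lambda=\{v+\lambda Jv:v\in T^{0,1}M\}$. This identifies the Dolbeault complex of $M_\lambda$ with $\Omega^{0,*}(M)$, equipped with a differential $\db_\lambda$ that is holomorphic in $\lambda$. The twistor construction also shows that $J$ is real analytic in $I$-holomorphic coordinates. We put
\[\cH=R^1p_*\cO_Z .\]
Since $h^0(M_\lambda,\cO)$ is constant, $\cH$ is locally free and $\cH|_\lambda\to H^1(M_\lambda,\cO)$ is injective. Moreover $H^0(\PP^1,\cH)=H^1(Z,\cO)$.

A real $1$-form $a$ is an \emph{instanton} if $da$ is invariant under $I$ and $J$. As a $(1,1)$-form, $da$ then has quaternionic kernel and as many positive as negative eigenvalues. By the twistor transform \cite{Sal}, $H^1(Z,\cO)$ is the complexification of the space of instantons modulo exact forms.

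Comparing $(0,1)$-parts, we can write any real $1$-form $a$ with $\db a^{0,1}=0$, modulo an exact form, as $\eta_x+d^cv$. Let $\cA\subset\ft^*$ be the space of those $x$ for which some
\[a_x=\eta_x+d^cv\]
is an instanton, and put $\Phi_x=da_x=\omega_x+dd^cv$. The trace of $\Phi_x$ with respect to a hyper-Hermitian metric is zero. Hence $v$ is real analytic and, by the maximum principle, unique up to a constant. In particular $H^0(\PP^1,\cH)=\cA\otimes\C$.

\subsection{The Joyce construction}\label{Jcon}
We need it only for products of spaces $\SU(N)/\SU(N-2r)$, with marked nodes $1,\dots,r$ and $N-r,\dots,N-1$. Each factor contributes the strongly orthogonal roots $e_i-e_{N+1-i}$, $1\le i\le r$. List them as $\theta_1,\dots,\theta_m$, factor by factor and with $i$ increasing. Let $\mathfrak w\subset\ft$ be the span of the corresponding coroots, and $\mathfrak o=\bigcap\ker\theta_j\subset\ft$.

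Choose any basis $u_j$ of $\mathfrak o$, and let $\mathfrak s_j\cong\mathfrak{su}(2)$ be the subalgebra defined by $\theta_j$. Joyce's structure identifies $\R u_j\oplus\mathfrak s_j$ with $\HH$. On the remaining root spaces of the $j$-th layer it is given by $\operatorname{ad}\mathfrak s_j$. An invariant complex structure $I$ inducing the above marking belongs to such a structure whenever
\begin{equation}\label{joyce}
I\mathfrak w=\mathfrak o ;
\end{equation}
see \cite{Joyce} and \cite[\S3]{DT2}.

\section{Proof of the main results}
\subsection{Proof of Theorem \ref{Main}, part (1)}
Our first aim is to construct instantons. On a single compact complex manifold, a Gauduchon metric makes the components of the space of divisors compact (see \cite{Bar}). In a twistor family this remains true when the fibre is allowed to move.

\begin{lemma}\label{compact}
Let $\mathcal X$ be a desingularization of an irreducible component of the space of effective divisors in the fibres of $p$. Suppose that the natural map $f:\mathcal X\to\PP^1$ is not constant. Then the classes of the divisors form a holomorphic section $e$ of $f^*\cH$, and $\mathcal X$ is compact.
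\end{lemma}
\begin{proof}
The universal divisor defines a line bundle on $\mathcal X\times_{\PP^1}Z$. As $M$ is $2$-connected and $f$ is flat, the exponential sequence and base change give the section $e$.

Take a hyper-Hermitian metric, with fundamental forms $\Omega_\lambda$. Since $d^*(\Omega_J+i\Omega_K)$ has type $(1,0)$, and similarly after permuting $I,J,K$, there is a single vector field $W$ with $d^*\Omega_\lambda=(I_\lambda W)^\flat$ for all $\lambda$. By Gauduchon's theorem \cite{Gau} we may assume, after a conformal change, that $\operatorname{div}W=0$. The metric is then Gauduchon on every fibre. For a $\db_\lambda$-closed form $\gamma$ of type $(0,1)$ on $M_\lambda$ put
\[\delta(\gamma)=\int_M\gamma(W).\]
This depends only on the class of $\gamma$. The line bundle $\db_\lambda+\gamma$ has Chern connection $d+\gamma-\bar\gamma$. So its degree is $c\operatorname{Re}\delta(\gamma)$, with $c\neq0$ independent of $\lambda$.

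We claim that $\delta$ is holomorphic on $\cH$. It suffices to check this for $\lambda\in\C$, since any fibre can play the role of $M_0$. Let $w$ be the $(0,1)$-part of $W$ for $I$, let $u=J\bar w$, and put $w_\lambda=w+\lambda Jw$, $u_\lambda=u+\lambda Ju$. The $(0,1)$-part of $W$ for $I_\lambda$ is
\[(w_\lambda-\bar\lambda u_\lambda)/(1+|\lambda|^2).\]
If $J_\lambda$ is a structure of the sphere anticommuting with $I_\lambda$, the $(0,1)$-part of $J_\lambda W$ is a nonzero constant multiple of the orthogonal combination $u_\lambda+\lambda w_\lambda$. Pairing $\db_\lambda\gamma=0$ with the fundamental $(2,0)$-form of $M_\lambda$ gives $\int\gamma(J_\lambda W)=0$. Hence $\int\gamma(u_\lambda)=-\lambda\int\gamma(w_\lambda)$, and $\delta(\gamma)=\int\gamma(w_\lambda)$. This is holomorphic in $\lambda$ when $\gamma$ is, which proves the claim.

By the Poincar\'e--Lelong formula, the volume of the divisors is the pluriharmonic function $c\operatorname{Re}\delta(e)$ on $\mathcal X$. By Bishop's compactness theorem its sublevel sets are compact. So it attains its minimum, is constant, and $\mathcal X$ is compact.
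\end{proof}

\begin{lemma}\label{deform}
The bundle $\cH$ has rank $m$, so that $\cH|_0=H^1(M,\cO)$.

Let $\gamma_1(\lambda),\dots,\gamma_m(\lambda)$ be $\db_\lambda$-closed forms, holomorphic in $\lambda$, representing a frame of $\cH$ near $0$. Let $\chi\in P$ be dominant, write $\cL_\chi$ as $\db+\gamma$ with $\gamma=\sum c_j\gamma_j(0)$, and put $V=H^0(M,\cL_\chi)$. Then for small $\lambda$ there are commuting $\rho_j(\lambda)\in\End V^*$ and maps $s(\lambda):M\to V^*$, holomorphic in $\lambda$, such that
\begin{equation}\label{pair}
\db_\lambda s+\sum\gamma_j\rho_js=0,
\end{equation}
$\rho_j(0)=c_j$, and $s(0)$ is the tautological section $s_0$ of $\cL_\chi\otimes V^*$.
\end{lemma}
\begin{proof}
By \eqref{coh}, the map $B\mapsto Bs_0$ induces isomorphisms
\begin{equation}\label{iso}
H^q(M,\cO)\otimes\End V^*\longrightarrow H^q(M,\cL_\chi)\otimes V^*\qquad(q\ge0).
\end{equation}
For the first assertion let $\gamma$ be any form representing $\chi$. We construct formal series $B(\lambda)=\gamma\cdot1+\cdots$ and $s(\lambda)=s_0+\cdots$ such that $D=\db_\lambda+B$ satisfies $D^2=0$ and $Ds=0$. Suppose that $D^2\equiv\lambda^k\Psi$ and $Ds\equiv\lambda^k\psi$ modulo $\lambda^{k+1}$. Then $\db\Psi=0$ and $(\db+\gamma)\psi=\Psi s_0$. Injectivity of \eqref{iso} for $q=2$ lets us remove $\Psi$ by correcting $B$. Surjectivity for $q=1$ then lets us remove $\psi$ by correcting $s$ and adding a closed form to $B$.

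Now $\operatorname{tr}B/\dim V$ is a formal $\db_\lambda$-closed extension of $\gamma$. By Grauert's comparison theorem $\chi\in\cH|_0$. The dominant weights span $\ft^*$, so $\cH|_0=H^1(M,\cO)$.

For the second assertion we work in H\"older spaces and put $D=\db_\lambda+\sum\gamma_j(\lambda)\rho_j$. Consider the equation $D(s_0+u)=\psi$. The unknowns are $\rho$, a section $u$ in a complement of the holomorphic ones, and a form $\psi$ in a complement of the $(\db+\gamma)$-closed ones. By \eqref{iso} for $q=1$, the holomorphic implicit function theorem gives a solution for small $\lambda$. Applying $D$ we find
\[\sum_{i<j}\gamma_i\wedge\gamma_j\,[\rho_i,\rho_j](s_0+u)-D\psi=0 .\]
Regard the left side as a linear operator applied to $(([\rho_i,\rho_j])_{i<j},\psi)$. At $\lambda=0$ it is injective with closed range, by \eqref{iso} for $q=2$. It therefore remains injective for small $\lambda$, so $[\rho_i,\rho_j]=0$ and $\psi=0$.
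\end{proof}

\begin{proposition}\label{many}
We have $\dim\cA\ge m$. If equality holds, then $\cH=\cA\otimes\cO_{\PP^1}$, $\ft^*=\cA\oplus i\cA$, and for the frame $\gamma_j=-ia_j^{0,1}$ given by a basis of instantons, the matrices $\rho_j(\lambda)-c_j$ are nilpotent.
\end{proposition}
\begin{proof}
Let $\chi\ne0$ be dominant. After a substitution $\lambda=t^r$, each joint eigenvalue of the $\rho_j$ is holomorphic in $t$ and has a nowhere vanishing holomorphic left eigenvector $l(t)\in V$. By \eqref{pair}, $l(s)$ is a nonzero holomorphic section of the line bundle on $M_\lambda$ whose class is that eigenvalue. Its divisors lie in one of the compact families of Lemma \ref{compact}.

Write $\cH=\bigoplus\cO(d_i)$. Since $\mathcal X$ is compact and $f$ is onto, the components of $e$ in the summands with $d_i<0$ vanish. So $\chi$ lies in the fibre at $0$ of the sum of the other summands. As the dominant weights span $\ft^*$, all $d_i\ge0$, and $\dim\cA=\sum(d_i+1)\ge m$. In the case of equality $\cH$ is trivial. Then $e$ is constant, so $(c_j)$ is the only joint eigenvalue.
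\end{proof}

The next lemma will be used both on $M$ and along foliations. The use of exact semipositive forms to obtain torus invariance goes back to Verbitsky \cite{V2}. For a complex subspace $U$ of a tangent space, a \emph{transverse volume} of $U$ is the pull-back of a positive volume form on the quotient by $U$.

\begin{lemma}\label{basic}
Let $\cK\subset TM$ be a quaternionic subbundle containing $\ft$. Let $S\not\equiv0$ be a closed form pulled back from $F$ which at each point is zero or a transverse volume of $\cK$. Let $R=R_0+dd^cv$, where $R_0$ is the pull-back of a closed real $2$-form on $F$ and $v$ is a real analytic function. If $R|_\cK$ is invariant under $I$ and $J$, then $v$ is $T$-invariant.
\end{lemma}
\begin{proof}
Let $q$ be maximal with $\Sigma=(-1)^qR^{2q}\wedge S\not\equiv0$. Where $\Sigma\ne0$, the form $R|_\cK$ has signature $(q,q)$, so $\Sigma$ is a transverse volume of its kernel $\cK_R$. Let $\omega$ be a K\"ahler form on $F$ and let $r$ be maximal with $\Upsilon=\Sigma\wedge\omega^r\not\equiv0$. The form $\Upsilon$ is closed. Where it is nonzero, it is a transverse volume of $U=\cK_R\cap\ft$, whose complex dimension $h$ is determined by the degree of $\Upsilon$.

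Let $\ft'$ be the largest complex subspace of $\ft$ that kills $v$. Its elements lie in the kernel of $R$, so $\ft'\subset U$. We show that $\ft'=U$, and may assume $h>0$.

For $\xi\in\ft^{1,0}$ put $u=\xi v$. Since $\iota_\xi R=2i\db u$, the form $\db u$ vanishes on $U$. Let $\nu$ be a sum of products $\eta_x\wedge\eta_y$ that restricts to a K\"ahler form on $\ft$. The wedge product of $\Upsilon$ with any $1$-form pulled back from $F$ is zero, so $\Upsilon\wedge\nu^{h-1}$ is closed. Hence
\[\int_M i\,du\wedge d\bar u\wedge\nu^{h-1}\wedge\Upsilon=0 .\]
The integrand is nonnegative, so $du$ vanishes on $U$. Thus $U$ lies in the null space of the real Hessian of $v$ along the flat fibres of $\pi$.

Choose an open set on which $\Upsilon\ne0$ and this Hessian has constant rank. There its null spaces are tangent to affine leaves, along which the fibrewise differential of $v$ is constant \cite{CL}. So $v$ is affine on each leaf. By analyticity it is affine on the whole affine subspace containing the leaf, and being bounded it is constant there. Consequently $v$ is constant on $yT_y$ for each point $y$ of our open set, where $T_y\subset T$ is a closed subtorus whose Lie algebra contains $U_y$. There are countably many subtori. By Baire's theorem one of them equals $T_y$ for a somewhere dense set of points $y$, and by analyticity it preserves $v$ on all of $M$. At these points $U_y\subset\ft'$. Hence $h=\dim_\C\ft'$ and $U=\ft'$.

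Suppose that $h<m$. The form $R_0^{2q}\wedge S\wedge\omega^r$ comes from $F$ and has degree $4n-2h>\dim_\R F$, so it vanishes. Expanding $R^{2q}-R_0^{2q}$ we get $\Upsilon=d\sigma$, where $\iota_\xi\sigma=0$ for $\xi\in\ft'$. Let $\mu$ be a product of $2h$ forms $\eta_x$ that is a positive volume form on $\ft'$. Contraction with a basis of $\ft'$ shows that $\sigma\wedge d\mu=0$. So $\int\Upsilon\wedge\mu=0$, although the integrand is nonnegative and not identically zero. This contradiction shows that $\ft'=\ft$.
\end{proof}

\begin{lemma}\label{sign}
Let $x\in\cA$. Then
\begin{equation}\label{bal}
\sum_{\alpha\in R_F^+}\sgn\langle x,\alpha^\vee\rangle=0 .
\end{equation}
If $F\to F'$ is an equivariant projection of flag manifolds and $x\in H^2(F',\R)$, then $\Phi_x$ is the pull-back of a form on $F'$. On a dense open set it has the same rank as $\omega_x$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic} with $\cK=TM$ and $S=1$, the function $v$ in $\Phi_x=\omega_x+dd^cv$ is defined on $F$. Let $2q$ be the maximal rank of $\Phi_x$; it is attained on a dense open set. Let $(q_+,q_-)$ be the signature of $\omega_x$. The form $\Sigma=(-1)^q\Phi_x^{2q}$ is semipositive and nonzero, so its class on $F$ is nonzero. Hence $2q\le q_++q_-$. At a minimum of $v$ we have $\Phi_x\ge\omega_x$, which gives $q\ge q_+$. At a maximum we get $q\ge q_-$. Thus $q_+=q_-=q$, proving \eqref{bal} and the assertion on ranks.

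Put $j=\dim_\C F'-2q$ and let $\omega'$ be a K\"ahler form on $F'$. The semipositive form $\Sigma\wedge\omega'^{\,j+1}$ on $F$ is cohomologous to zero, so it vanishes. Where $\Sigma\neq0$, the kernel of $\Phi_x$ in $TF$ has dimension $\dim_\C F-\dim_\C F'+j$, and $\omega'$ has rank at most $j$ on it. It therefore contains the tangent space to the fibre of $F\to F'$. By continuity this holds everywhere, and the closed form $\Phi_x$ descends.
\end{proof}

\begin{lemma}\label{roots}
Let $R$ be a root system with positive roots $R^+$. Let $R_L$ be generated by simple roots lying in components of type $A$, and put $b=\rk R-\rk R_L$. Let $\cA\subset R_L^\perp$ be a subspace on which $\sum_{\alpha\in R^+}\sgn(x,\alpha)$ vanishes identically. Then $2\dim\cA\le b$.
\end{lemma}
\begin{proof}
Take a counterexample with $\rk R$ minimal and put $d=\dim\cA$. For $0\ne x\in\cA$ let $R_x=R\cap x^\perp$. Considering $x+\varepsilon y$ with $y\in\cA$, we see that the projection of $\cA$ to the span of $R_x$ satisfies the hypothesis for $R_x$.

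Choose a closed Weyl chamber meeting $\cA$ in a $d$-dimensional cone, and let $x$ span an extreme ray of this cone. The projection of $\cA$ then has dimension $d-1$. By minimality,
\[2d-2\le\rk R_x-\rk R_L\le b-1\le2d-2 .\]
So $b=2d-1$, and $R_x$ has corank one, which means that $x$ spans an edge of the chamber. Thus $\cA$ is spanned by edges of a chamber: $\cA=R_0^\perp$ for a parabolic subsystem $R_0\supset R_L$ of corank $d$. In particular $\cA$ splits along the components of $R$, and by minimality $R$ is irreducible.

It now suffices to find a wall in $\cA$ across which all positive roots that change sign do so in the same direction. A wall defined by a single positive root will do.

In type $A$, the subsystem $R_L$ divides the coordinates into $2d$ intervals, and $R_0$ merges these into $d+1$ classes. At least two classes consist of one interval each. The wall where their coordinates agree has the required property.

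In the other types $R_L=\emptyset$ and the rank $2d-1$ is odd. In types $B,C,D$, the coordinates that do not vanish on $\cA$ fall into $d$ classes, within which they agree up to sign. If there are two singleton classes $\{i\},\{j\}$, take the root $e_i-e_j$. Otherwise no coordinate vanishes on $\cA$, there is one singleton $\{i\}$, and the other classes are pairs. In types $B$ and $C$ take $e_i$ and $2e_i$ respectively. In type $D$ take the root $e_j\pm e_k$ of a pair $\{j,k\}$ that does not vanish on $\cA$. In each case no other positive root defines the same wall.

In type $E_7$ the subsystem $R_0$ has rank $3$. It is conjugate to the one generated by the nodes $\{1,3,4\}$, $\{1,2,3\}$, $\{1,2,5\}$ or $\{2,5,7\}$, in Bourbaki's numbering. The node $7$ in the first three cases, and the node $1$ in the last, is not adjacent to any of these. It gives a wall defined by a single positive root.
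\end{proof}

By Proposition \ref{many} and Lemmas \ref{sign} and \ref{roots}, we have $\dim\cA=m$ and $\ft^*=\cA\oplus i\cA$. Let $\tau$ be the involution of $\ft^*$ equal to $-1$ on $\cA$ and to $1$ on $i\cA$.

\begin{lemma}\label{tau}
The involution $\tau$ permutes the marked fundamental weights without fixed points, and it preserves the polynomial \eqref{weyl}.
\end{lemma}
\begin{proof}
Use the frame of Proposition \ref{many} to identify $\ft^*$ with $\C^m$, so that $\tau(c)=-\bar c$. Let $\chi=(c_j)\ne0$ be dominant and let $V$ be as in Lemma \ref{deform}. Consider the trivial bundle on $M$ whose fibre is the space of polynomials of degree less than $\dim V$ in $t_1,\dots,t_m$, with the connection
\[d-i\sum a_j\,(c_j+\partial/\partial t_j).\]
Its curvature is invariant under $I$ and $J$, so it defines a holomorphic bundle $\mathcal U_c$ on $Z$.

For small $\lambda$ and $l\in V$, the function $l\big(\exp(\sum t_j(\rho_j-c_j))\,s\big)$ is a holomorphic section of $\mathcal U_c$ on $M_\lambda$, by \eqref{pair} and nilpotency. So $h^0(M_\lambda,\mathcal U_c)\ge\dim V$ for small $\lambda$. By Grauert's semicontinuity theorem the same holds for all $\lambda\in\PP^1$. Complex conjugation, followed by $t\mapsto-t$, identifies $H^0(M_\infty,\mathcal U_c)$ with $H^0(M_0,\mathcal U_{\tau c})$.

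A holomorphic section of $\mathcal U_{\tau c}$ on $M_0$ is independent of $t$. Indeed, its part $u$ of top degree in $t$ has coefficients in $H^0(\cL_{\tau\chi})$, and the next equation says that $\sum\gamma_j\,\partial u/\partial t_j$ is exact. By \eqref{coh}, all $\partial u/\partial t_j$ vanish. Therefore $h^0(\cL_{\tau\chi})\ge h^0(\cL_\chi)$.

It follows that $\tau$ preserves the semigroup of dominant elements of $P$ and the function \eqref{weyl} on it. So it permutes the $2m$ generators $\varpi_i$. None is fixed, because its $(-1)$-eigenspace has dimension $m$.
\end{proof}

By unique factorization in \eqref{weyl}, $\tau$ permutes the linear forms $\alpha^\vee/\operatorname{ht}\alpha^\vee$ on $\ft^*$. Two marked nodes lie in the same simple factor exactly when some coroot involves both. Hence $\tau$ permutes the factors of $F$.

Suppose that it exchanges two factors. Let $F'$ be their product and $\pi':M\to F'$ the projection. If $y$ is a K\"ahler class on one of them, then $x=y-\tau y\in\cA$, and $\omega_x$ is nondegenerate on $F'$. By Lemma \ref{sign}, $\ker d\pi'=\ker\Phi_x$ on a dense set, so $\ker d\pi'$ is quaternionic. By \eqref{fourier}, $d\pi'\circ J=d\pi'\circ J_0$. Thus $J$ induces a $T$-invariant isomorphism from the conjugate of $\pi'^*TF'$ to $\pi'^*TF'$. This gives $2c_1(F')=0$ in $P$, which is false.

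So $\tau$ preserves each factor. In a group factor it permutes the positive coroots, as these are primitive vectors. It is therefore an automorphism of a connected Dynkin diagram without fixed nodes, and the diagram is $A_{2r}$. In a Stiefel factor $h^0(\cL_{\varpi_i})=\binom Ni$ forces $\tau\varpi_i=\varpi_{N-i}$, so the marking is symmetric and $k=2r$. In the notation of \S\ref{Jcon} we conclude that
\[\cA=\operatorname{span}(\varpi_i-\varpi_{N-i})=\operatorname{ann}\mathfrak w,\qquad i\cA=\operatorname{span}(\theta_1,\dots,\theta_m)=\operatorname{ann}\mathfrak o .\]
This is \eqref{joyce}, and part (1) is proved.

\subsection{Proof of Theorem \ref{Main}, part (2)}
Since the $\theta_j$ form a basis of $i\cA$, their restrictions to $\ft^{0,1}$ form a basis of its dual. Each $\theta_j$ corresponds to a pair $\{i,N-i\}$ of marked nodes. Let $F_j$ be the flag manifold defined by the first $j$ pairs, so that $F_0$ is a point and $F_m=F$. Let $\pi_j:M\to F_j$ be the projection. The fibre of $F_j\to F_{j-1}$ is
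\[Q=\Big\{\sum z_iw_i=0\Big\}\subset\PP^{\nu-1}\times\PP^{\nu-1},\qquad\nu=\nu_j\ge3,\]
of odd dimension $2\nu-3$. The relative tangent bundle has $c_1=(\nu-1)\theta_j$. On $Q$ the class $\theta_j$ restricts to $\cO(1,1)$, and the classes $\theta_i$ with $i<j$ restrict to zero. Put
\[\cP_j=\ker d\pi_j\subset T^{1,0}M,\qquad\cK_j=\cP_j+J\bar\cP_j .\]

\begin{proposition}\label{layers}
For $0\le j\le m$ the following hold.
\begin{itemize}
\item[(a)] $\cK_j$ is the preimage of a subbundle $\ell_j\subset TF_j$ of rank $j$. On a dense open set it is the kernel of $\Phi_x$ for some $x\in\cA$. In particular it is $T$-invariant and defines a foliation.
\item[(b)] The determinant of $J:\bar\cK_j\to\cK_j$ has weight $2c_1(\cK_j)$.
\item[(c)] $d\pi_j\circ J=\db(Y_1+\dots+Y_j)$, where $Y_i$ is a section of $\pi_j^*\ell_j$ of weight $\theta_i$, and $Y_1,\dots,Y_j$ are pointwise independent.
\end{itemize}
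\end{proposition}
\begin{proof}
We first show that (a) implies (b). The leaves of $\cK_j$ are hypercomplex submanifolds. Their Obata connections induce a leafwise connection on $\det\cK_j$. It preserves the real structure $\det J$, and its curvature is invariant under $I$ and $J$.

Choose a real analytic nowhere vanishing section $\Theta$ of $\det\cK_j$ of weight $c_1(\cK_j)$, and write $(\det J)\bar\Theta=e^{2iv}\Theta$. The function $v$ is real, analytic and globally defined, and the section $e^{iv}\Theta$ is real. Along the leaves $\db\Theta=\vartheta^{0,1}\Theta$, where $\vartheta$ is a real $T$-invariant form that is constant on each element of $\ft$. Extend $\vartheta$ invariantly to $TM$; then $d\vartheta$ comes from $F$. In the frame $e^{iv}\Theta$ the connection form is real with $(0,1)$-part $\vartheta^{0,1}+i\db v$, so it is $\vartheta+d^cv$. Apply Lemma \ref{basic} with $R=d\vartheta+dd^cv$ and $S=(-1)^q\Phi_x^{2q}$, where $2q$ is the generic rank of $\Phi_x$. It shows that $v$ is $T$-invariant, which is (b).

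Statements (a) and (c) are trivial for $j=0$. We assume them for $j-1$ and prove them for $j$ in three steps.

\smallskip\noindent\emph{Step 1: the foliation.}
Take a generic $x\in\cA\cap H^2(F_j,\R)$. The only positive roots of $F_j$ orthogonal to $x$ are $\theta_1,\dots,\theta_j$. By Lemma \ref{sign}, $\ker\Phi_x$ contains $\cP_j$, and generically it has dimension $\rk\cP_j+j$. Being quaternionic, it contains $\cK_j$. So $\dim\cK_j/\cP_j\le j$ on a dense set, hence everywhere.

For the opposite inequality, consider the map $w\mapsto d\pi_{j-1}J\bar w$ on $\cP_{j-1}$ at any point. Its kernel $\mathcal W$ is quaternionic and its image is $\ell_{j-1}$. By induction
\[d\pi_{j-1}J\bar\xi=-i\sum_{k<j}\theta_k(\bar\xi)Y_k\qquad(\xi\in\ft^{1,0}),\]
so $\ft^{1,0}$ already maps onto $\ell_{j-1}$. Thus $\cP_{j-1}=\mathcal W+\ft^{1,0}$, and $\mathcal W\cap\cP_j$ has odd codimension $2\nu-3$ in $\mathcal W$. It cannot be quaternionic, so it contains a vector $w$ with $J\bar w\in\cP_{j-1}\setminus\cP_j$.

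Therefore $d\pi_j\cK_j$ maps onto $\ell_{j-1}$ with nonzero kernel, and has dimension exactly $j$ everywhere. It is a real analytic bundle that agrees with $d\pi_j\ker\Phi_x$ on a dense set. By Lemma \ref{sign} and continuity it is pulled back from $F_j$. This proves (a), and hence (b). We also obtain an exact sequence on $F_j$,
\[0\to\ell\to\ell_j\to\ell_{j-1}\to0,\]
where $\ell$ is a line bundle tangent to the fibres $Q$.

\smallskip\noindent\emph{Step 2: the new layer.}
The bundle $\cN=\cK_{j-1}/\cK_j$ is the pull-back of the quotient of the relative tangent bundle by $\ell$. It has rank $2\nu-4$ and $c_1(\cN)=(\nu-1)\theta_j-c_1(\ell)$. The tensor $J$ induces $J_\cN:\bar\cN\to\cN$ with $J_\cN\bar J_\cN=-1$. By (b), $\det J_\cN$ has weight $2c_1(\cN)$.

For a section $Y$ of $\cK_j$ let $\beta(Y)=\db Y\bmod\cK_j$. This is a $T$-invariant tensor, the analogue of the twist tensor of a Monge--Amp\`ere foliation \cite{BB}. It vanishes for $Y\in\cP_j$, because $\cP_j$ is holomorphic, so it is defined for $Y\in\ell_j$. As $\cK_j$ and $\cK_{j-1}$ are integrable, $\beta(Y)$ kills $\bar\cK_j$ and induces a map $\bar\cN\to\cN$.

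The field $X$ in \eqref{fourier} lies in $\cK_j$. Comparing weights in (c) for $j-1$, we get $d\pi_{j-1}J_0=0$ and $d\pi_{j-1}X=\sum_{i<j}Y_i$. Lift each $Y_i$ to a section of $\pi_j^*\ell_j$ of the same weight. Then $d\pi_jX=\sum_{i<j}Y_i+\varphi$, where $\varphi$ is a section of $\pi_j^*\ell$ with zero $T$-average. On $\cN$ we have
\begin{equation}\label{JN}
J_\cN=B+\beta(\varphi),\qquad B=J_0+\sum_{i<j}\beta(Y_i).
\end{equation}
Let $T'$ be the identity component of the common kernel of the characters $\theta_1,\dots,\theta_{j-1}$. The tensor $B$ is $T'$-invariant. We claim that, on the Lie algebra of $T'$,
\begin{equation}\label{kappa}
(\kappa+2)\,c_1(\ell)=2(\nu-1)\,\theta_j\quad\text{for some }0\le\kappa\le2\nu-4 .
\end{equation}
If $c_1(\cN)$ vanishes there, take $\kappa=0$. Otherwise use $T$-invariant frames along a $T'$-orbit. Then $B$ and $\beta$ are constant matrices, $\varphi$ is a function, and $\det(B+\varphi\beta)$ is not constant. Consider the set
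\[\{z\in\C:(B+z\beta)(\bar B+\bar z\bar\beta)=-1\}.\]
It is infinite, since it contains the values of $\varphi$. It is bounded, since the nonconstant polynomial $\det(B+z\beta)$ has modulus one on it. It is defined by equations of circles and lines. So it is a circle.

Write $B+z\beta=B'+e^{i\psi}\beta'$ on this circle, where $\beta'$ is a positive multiple of $\beta$. The defining equation holds for all real $\psi$, so $B'\bar\beta'=\beta'\bar B'=0$. Hence $\Pi=-\beta'\bar\beta'$ and $1-\Pi=-B'\bar B'$ are projections, and
\[B'+e^{i\psi}\beta'=(1-\Pi+e^{i\psi}\Pi)(B'+\beta').\]
The determinant is a constant multiple of $e^{i\kappa\psi}$, where $\kappa=\rk\Pi=\rk\beta$. So along the orbit $e^{i\psi}$ is a constant times a nontrivial character of $T'$, of weight $2c_1(\cN)/\kappa$. In particular the centre of the circle is the $T'$-average $\varphi'$ of $\varphi$. It follows that $Y_j=\varphi-\varphi'$ is a smooth nowhere vanishing section of $\pi_j^*\ell$. Its winding numbers give $c_1(\ell)=2c_1(\cN)/\kappa$ on $T'$, which is \eqref{kappa}.

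By \eqref{kappa}, $\ell|_Q$ is topologically $\cO(h,h)$ with $h=2(\nu-1)/(\kappa+2)\ge1$. Since it is a subbundle of $TQ$, the top Chern class of $T^*Q(h,h)$ vanishes. Suppose $h\ge2$. Then this bundle is globally generated. Put
\[s=z_\nu w_1+\sum_{1<i<\nu}z_iw_i,\qquad t=z_1w_\nu .\]
At the point where $z_1$ and $w_\nu$ are the only nonzero coordinates, $s/t$ has the nondegenerate quadratic part $-z_\nu^2+\sum_{1<i<\nu}z_iw_i$. So the section $t^h\,d(s/t)$ has a simple isolated zero. A nearby transversal section also has a zero, and the top Chern class is positive. This contradiction shows that $h=1$ and $\kappa=2\nu-4$.

We are therefore in the second case, with $\Pi=1$ and $B'=0$. That is, $J_\cN=\beta(Y_j)$. As $\det J_\cN$ has weight $2c_1(\cN)$ for the whole torus $T$, the section $Y_j$ has a weight for $T$ as well. This weight is $c_1(\ell)$, and $(2\nu-4)c_1(\ell)=2c_1(\cN)$ gives $c_1(\ell)=\theta_j$.

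Now \eqref{JN} reads $J_0+\sum_{i<j}\beta(Y_i)+\beta(\varphi')=0$ on $\cN$, and $\beta$ is injective on $\ell$. Since $\varphi'$ has zero average, $J_0$ vanishes on $\cN$, and $\varphi'$ involves only the weights $\theta_i$ with $i<j$. Absorbing $\varphi'$ into the lifts $Y_i$ we obtain $d\pi_jX=Y_1+\dots+Y_j$, with independent summands.

\smallskip\noindent\emph{Step 3: the invariant part.}
It remains to show that $d\pi_jJ_0=0$. On $T^{1,0}M/\cK_j$ we have $J=J_0+\sum_{i\le j}\beta(Y_i)$. The component of weight $-\theta_i$ in $J\bar J=-1$ gives $J_0\overline{\beta(Y_i)}=0$. Also $J_0\bar J_0=0$ on this quotient, because $J_0$ takes values in $\cN$ and kills $\bar\cN$. Hence $J_0\bar J=0$, and $J_0$ vanishes modulo $\cK_j$.

Thus $d\pi_jJ_0$ takes values in $\ell$, say $d\pi_jJ_0=\mu\otimes Y_j$ for a $(0,1)$-form $\mu$. It is $\db$-closed, and modulo $\ell_j$ this says that $\mu\wedge\beta(Y_j)=0$. Since $\beta(Y_j)$ has rank at least $2\nu-4\ge2$, we get $\mu=0$.
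\end{proof}

For $j=m$ we obtain
\begin{equation}\label{final}
d\pi\circ J=\db(Y_1+\dots+Y_m).
\end{equation}
In particular $d\pi\circ J$ is injective on $\ft^{0,1}$, so $\ft^{1,0}$ contains no nonzero quaternionic subspace at any point. This implies that \emph{$J$ is determined by $d\pi\circ J$}. Indeed, let $J'$ be another structure with $d\pi\circ J'=d\pi\circ J$. Then $B=J'-J$ satisfies $J\bar B=-B\bar J'$. Its image is a quaternionic subspace of $\ft^{1,0}$, so $B=0$.

Suppose that $v\in\ft$ satisfies $\theta_j(v)=c$ for all $j$. Applying this remark to $J'=e^{ics}(\exp sv)^*J$, we find $\mathsf L_vJ=-cK$. There is $E\in\ft$ with $\theta_j(E)=0$ and $\theta_j(IE)=2$ for all $j$. The field $E$ preserves $I$ and $J$, so $\nabla E$ commutes with them, and
\[-2K=\mathsf L_{IE}J=-[I\nabla E,J]=-2K\nabla E .\]
Hence $\nabla E=\mathrm{Id}$. It follows that $IE,JE,KE$ generate an action of $\SU(2)$ on $M$ which rotates the sphere of complex structures. It lifts to an action on $Z$ by biholomorphisms that is transitive on $\PP^1$.

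The direct image of the vertical tangent bundle of $p$ is therefore a homogeneous holomorphic bundle on $\PP^1$. Since $F$ is a flag manifold of type $A$, its fibre at $0$ is $H^0(M,T^{1,0}M)=\g^\C\oplus\ft$. The stabilizer of $0$ is generated by $IE\in\ft$ and acts trivially on this fibre. So the bundle is trivial, and every holomorphic vector field on $M_0$ extends uniquely to a vertical holomorphic field on $Z$. Such fields on $Z$ form the complexification of the Lie algebra of infinitesimal automorphisms of $(I,J)$. Consequently a connected real form $G_0$ of $G^\C$ preserves $J$.

We show that $G_0$ is compact. It commutes with $T$, so it preserves each $Y_j$. It also preserves each $\Phi_x$, since $g^*\Phi_x-\Phi_x$ is $J$-invariant and $dd^c$-exact on $F$ for $g\in G_0$. Take $x$ as in Proposition \ref{layers}(a) for $j=m$, with generic rank $2q$. Combine $(-1)^q\Phi_x^{2q}$ with the volume form on $\ell_m$ for which the $Y_j$ are a unitary frame. The result is a nonzero continuous $G_0$-invariant density on $F$. For each factor $\SU(N)$ it projects to an absolutely continuous finite measure on $\PP^{N-1}$. By Furstenberg's lemma \cite[\S3.2]{Zim}, the stabilizer of such a measure in $\mathrm{PGL}(N,\C)$ is compact. So $G_0$ is compact, and after applying an element of $G^\C$ we may assume that $J$ is $G$-invariant.

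Finally we compare $J$ with the Joyce structure $J^0$ of part (1), to which \eqref{final} also applies, with sections $Y_j^0$. A $G$-invariant section of $\pi^*TF$ of weight $\theta_j$ corresponds to a root vector of $\theta_j$. Hence $Y_j=c_jY_j^0$ for constants $c_j$. The bundles $\cK_j$ are then the same for both structures, and $J_\cN=\beta(Y_j)$ gives $|c_j|=1$. As the $\theta_j$ are independent, an element of $T$ makes all $c_j=1$. Then $d\pi\circ J=d\pi\circ J^0$, so $J=J^0$. \qed

\subsection{Proof of Proposition \ref{ex}}
Let $I,J,K$ act on $(\HH^2\setminus0)\times\HH$ by left multiplication, and write $q=z+wj$ on the last factor. Let $\Lambda\subset\HH$ be the lattice defined by $z\in\Z+2\pi i\Z$ and $w\in\Z+i\Z$. The group $\Z\times\Lambda$ acts by
\[(k,\gamma)\cdot(q_1,q_2,q)=(2^ke^{z(\gamma)}q_1,\ 2^kq_2,\ q+\gamma).\]
Since $e^{z(\gamma)}$ is real, the quotient $M$ is hypercomplex. The $I$-holomorphic map $(q_1,q_2,q)\mapsto(e^{-z}q_1,q_2,q)$ identifies $(M,I)$ with the product of the Hopf manifold $(\C^4\setminus0)/2^\Z$ and a complex torus. The compact group $S^1\times\mathrm U(4)\times T^4$ acts transitively and holomorphically on this product.

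On the other hand, a vector field preserving $I$ and $J$ preserves the flat Obata connection. It therefore lifts to an affine field on $\HH^3$ invariant under $\Z\times\Lambda$. Invariance under $\Z$ forces its $\HH^2$-component to be a linear function of $(q_1,q_2)$, and invariance under $\Lambda$ forces this function to be diagonal. So every such field is tangent to $\{q_1=0\}$, and $(M,I,J)$ is not homogeneous. \qed

\end{document}
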